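\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\1{{\mathbf 1}}
\def\vt{\vartheta}
\def\hvt{\widehat{\vartheta}_n}
\def\dto{\stackrel{d}{\longrightarrow}}
\def\pto{\stackrel{P}{\longrightarrow}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Likelihood inference for log-linear time series of counts\\ with general trends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a likelihood theory for log-linear count autoregressions with feedback, of any order, whose non-random covariates may be unbounded and need not settle to any limit. The conditional distributions are Poisson, negative binomial, or nearly scale invariant. If the process fluctuates about a trend, then a leverage condition as in linear regression makes the global maximum likelihood estimator asymptotically normal and efficient. For bounded covariates and for diverging trends, this estimator is consistent as soon as any estimator is. As an application, we solve the estimation problem left open by Leucht and Neumann: all three parameters of their trend model can be estimated at the rate $\sqrt n$.
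\end{abstract}

\section{Motivation and introduction of the model}
\label{S1}

We show that the usual likelihood methods remain valid for count autoregressions with trends, growing seasonal patterns, and other non-stationary covariates. Such effects cannot be subtracted from integer-valued data, so they must be estimated together with the dynamics. We consider the log-linear model
\begin{subequations}
\begin{align}
X_t\mid\F_{t-1}\,&\sim\,P_{\nu_t},\label{1.1a}\\
\nu_t\,&=\,\sum_{i=1}^p a_i\,\nu_{t-i}\,+\,\sum_{j=1}^q b_j\,U_{t-j}\,+\,c^\top z_t,\qquad U_t=\ln(X_t+1),\label{1.1b}
\end{align}
\end{subequations}
for $t=1,\dots,n$, where $\F_t=\sigma(X_1,\dots,X_t)$ and $\sigma_t=e^{\nu_t}$ is the unobserved intensity or scale. The presample values $\nu_t,U_t$, $t\le0$, are fixed and unknown. The covariate vectors $z_t$ are non-random and may depend on~$n$; strictly exogenous random covariates are handled by conditioning. The parameter is $\vt=(a,b,c)\in\R^d$. We treat three families of conditional distributions.
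\begin{itemize}
\item[(P)] $P_\nu$ is the Poisson distribution with mean $e^\nu$, as in \citet{FT11}.
\item[(N)] $P_\nu$ is the negative binomial distribution with mean $e^\nu$ and shape parameter $\kappa>0$.
\item[(S)] $P_\nu$ is the distribution of $\lfloor e^\nu Y\rfloor$, as in \citet{LN25}. Here $\ln(Y)$ has a density $f=e^{-\varphi}$ with a convex $\varphi\in C^3(\R)$, and $M_R(\ln(Y))$ has finite moments of all orders for every $R>0$, where
\[
M_R(u)\,=\,1+\max_{k=1,2,3}\,\sup_{|y|\le R}|\varphi^{(k)}(u+y)|.
\]
\end{itemize}
Case (S) includes exponential, half-normal, chi-square, Weibull, log-normal, and standard half-Cauchy variables~$Y$.

The likelihood theory for count models with feedback rests on the ergodic theorem; see \citet{FRT09}, \citet{FT11}, \citet{DDM13}, \citet{DL16}, and, for general orders, \citet{SDR21}. Covariates have been admitted when they are stationary \citep{ACKR16,AF21}, and parameters may vary slowly in rescaled time \citep{BDW20}. For bounded non-random covariates with a convergent and non-singular Gram matrix, asymptotic normality was conjectured by \citet{LFF17}, whose software relies on it. For unbounded trends, \citet{DLN22}, \citet{DNT23}, and \citet{LN25} proved absolute regularity of the counts and applied it to explicit least squares estimators of a single parameter. \citet{LN25} left consistent estimation of $(a,b,c)$ open, already for $p=q=1$ and $z_t=\ln(t)$. They pointed out that $\sigma_t$ is unobserved, and they expected poor rates since $U_{t-1}$ and $z_t$ are nearly collinear.

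Results without any stationarity are available in models without feedback. The closest ones are those of \citet{FK85} for generalized linear models with independent observations and of \citet{Kau87} for categorical Markov chains. Their prototype is the leverage condition of \citet{Hub73} for linear regression. We obtain a theorem of this kind for \eqref{1.1a}--\eqref{1.1b}. It concerns the global maximizer of the likelihood, with $b$ and $c$ unrestricted. The normalized information matrix need not converge, and its eigenvalues may grow at arbitrarily different rates. We do assume that the process fluctuates about a non-random trend, so unit roots are not covered.

Two difficulties have to be overcome. First, the log-likelihood is not concave, and there is no limiting criterion from which consistency could be read off. We represent it as the diagonal of a compact family of concave functions. The algebraic identity behind this is familiar from recursive system identification \citep{Lju77}, and it gives access to the convexity argument described by \citet{HP93}. Second, the information matrix has to obey a law of large numbers. We obtain it from repeated coupling attempts, an idea due in this context to \citet{DN19}. Our version needs only moment bounds for the marginal distributions and invertibility of the feedback.

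The main results are stated in Section~\ref{S2}, and Section~\ref{S3} applies them to the problem of Leucht and Neumann. The main theorem is proved in Section~\ref{S4}, the other results of Section~\ref{S2} in Section~\ref{S5}, and those of Section~\ref{S3} in Section~\ref{S6}. Section~\ref{S7} supplies the required properties of the three families.

\section{Asymptotic normality of the maximum likelihood estimator}
\label{S2}

Let $\vt_0=(a_0,b_0,c_0)$ be the true parameter. For any $\vt$, we compute $\nu_t(\vt)$ from the data by the recursion \eqref{1.1b}, with the presample values replaced by fixed numbers such as zeros. We put $\ell(x,\nu)=\ln P_\nu(\{x\})$, denote derivatives with respect to $\nu$ by dots, and write $I(\nu)=E_\nu[\dot\ell(X,\nu)^2]$. The estimator $\hvt$ is any measurable maximizer of
\[
\LL_n(\vt)\,=\,\sum_{t=1}^n\ell\big(X_t,\nu_t(\vt)\big)\qquad\text{over}\qquad\Theta=\A\times\R^{d-p},
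\]
where $\A\subset\R^p$. The information matrix and its usual estimator are
\[
J_n\,=\,E\,\mathcal J_n(\vt_0),\qquad\widehat J_n\,=\,\mathcal J_n(\hvt),\qquad\text{where}\quad
\mathcal J_n(\vt)=\sum_{t=1}^nI\big(\nu_t(\vt)\big)\,\nabla\nu_t(\vt)\,\nabla\nu_t(\vt)^\top.
\]
For a positive definite matrix $M$, let $M^{1/2}$ be the upper triangular Cholesky factor, so that $M=(M^{1/2})^\top M^{1/2}$, and let $M^{-1/2}$ be its inverse. We write $\|\cdot\|_r$ for the $L^r$ norm.

Our first condition is the usual one for invertibility and identifiability. Let
\[
A_a(\zeta)=1-\sum_{i=1}^pa_i\zeta^i,\qquad A=A_{a_0},\qquad B(\zeta)=\sum_{j=1}^qb_{0,j}\,\zeta^j.
\]
\begin{itemize}
\item[(A1)] $\A$ is compact and contains $a_0$ in its interior. For some $\tau\ge1$, we have $A_a(\zeta)\ne0$ for all $a\in\A$ and $|\zeta|\le\tau$. The polynomials $A$ and $B$ have no common zero, and $(a_{0,p},b_{0,q})\ne(0,0)$.
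\end{itemize}
A large Poisson count carries much information about $\nu$, whereas $I$ is bounded for the other two families. Accordingly, we set $w(\nu)=1+e^\nu$ in case (P) and $w(\nu)=1$ otherwise. The second condition says that the process has a trend. Its constants do not depend on $t$ or~$n$.
\begin{itemize}
\item[(A2)] There are non-random numbers $m_t$, with $m_t=0$ for $t\le0$, such that for all $r\ge1$
\[
\|\nu_t-m_t\|_r\,\le\,C_r\,w_t^{-1/2},\qquad\text{where }w_t=w(m_t).
\]
In case (P) we also require $Ee^{r|\nu_t-m_t|}\le C_r$ and
\begin{equation}\label{2.1}
w_t\,\le\,C\,\tau^{2|t-s|}\,w_s\qquad\forall s,t\le n.
\end{equation}
\end{itemize}
In cases (N) and (S) one can take $\tau=1$. The next result verifies (A2) from the coefficients. Let $g(\nu)=\ln(1+e^\nu)$, and let coefficients beyond the orders $p$ and $q$ be zero.

\begin{prop}\label{P2.1}
Suppose that
\begin{equation}\label{2.2}
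\sum_{i\ge1}\max\big\{|a_{0,i}|,\,|a_{0,i}+b_{0,i}|\big\}\,\tau^i\,<\,1,
\end{equation}
and define $m_t=\sum_ia_{0,i}m_{t-i}+\sum_jb_{0,j}\,g(m_{t-j})+c_0^\top z_t$ for $t\ge1$. In cases (N) and (S), condition (A2) holds for arbitrary covariates. In case (P), it holds whenever \eqref{2.1} does.
\end{prop}

For $\tau=1$, \eqref{2.2} is a condition under which \citet{SDR21} prove stationarity of the Poisson model without covariates. If $p=q=1$, it reads $|a_0|<1$ and $|a_0+b_0|<1$.

To describe the design, we replace the regressors in \eqref{1.1b} by their trends:
\[
x_t\,=\,\big(m_{t-1},\dots,m_{t-p},\,g(m_{t-1}),\dots,g(m_{t-q}),\,z_t^\top\big)^\top.
\]
The components of $x_t$ can be almost collinear. However, the fluctuations about the trend provide information of order $n$ on $(a,b)$, however strong the trend is. This suggests the definitions
\[
V_n\,=\,\sum_{t=1}^nw_t\,x_tx_t^\top\,+\,n\,\diag(\Id_{p+q},0),\qquad h_t\,=\,x_t^\top V_n^{-1}x_t.
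\]
\begin{itemize}
\item[(A3)] $V_n$ is invertible for large $n$, and $\max_{t\le n}h_t\to0$ as $n\to\infty$.
\item[(A4)] For every $k\in\N_0$, \ $\displaystyle\lim_{K\to\infty}\,\limsup_{n\to\infty}\,\sum_{t=1}^{n-k}(w_th_t+n^{-1})\,\1(m_{t+k}<-K)=0$.
\end{itemize}
Condition (A3) is the leverage condition. Condition (A4) prevents the design from being concentrated on periods in which nearly all counts vanish. It is void if the trend is bounded from below. Our main result reads as follows.

\begin{thm}\label{T1}
Suppose that (A1) to (A4) hold for one of the families (P), (N), and (S). Then $C^{-1}V_n\le J_n\le CV_n$ for large $n$, and $\hvt$ exists with probability tending to one. Moreover:
\begin{itemize}
\item[(i)] $\widehat J_n^{1/2}\,(\hvt-\vt_0)\dto\mathcal N(0,\Id_d)$. In particular, $(\widehat a_n,\widehat b_n)=(a_0,b_0)+O_P(n^{-1/2})$.
\item[(ii)] There are random vectors $\Delta_n\dto\mathcal N(0,\Id_d)$ such that $J_n^{1/2}(\hvt-\vt_0)=\Delta_n+o_P(1)$ and, uniformly for $v$ in bounded sets,
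\[
\LL_n\big(\vt_0+J_n^{-1/2}v\big)-\LL_n(\vt_0)\,=\,v^\top\Delta_n-|v|^2/2+o_P(1).
\]
The same expansion holds for the exact log-likelihood, which uses the true presample values.
\item[(iii)] If $\Theta_0\subset\R^d$ is an affine subspace of codimension $j$ that contains $\vt_0$, then
$2\big(\sup_\Theta\LL_n-\sup_{\Theta\cap\Theta_0}\LL_n\big)\dto\chi^2_j$.
\end{itemize}
\end{thm}

Part (i) justifies the customary standard errors, and the rates of convergence need not be known to use them. Part (ii) says that the model is locally asymptotically normal and that $\hvt$ is efficient in the sense of H\'ajek and Le Cam.

For bounded covariates and for diverging trends, we can say exactly when estimation is possible. Note that bounded covariates give a bounded trend in Proposition~\ref{P2.1}.

\begin{thm}\label{T2}
Suppose that (A1) and (A2) hold, where $z_t$ and $m_t$ do not depend on $n$. Assume that $m_t\to\infty$ or that $(z_t)_t$ and $(m_t)_t$ are bounded, and consider the condition
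\begin{equation}\label{2.3}
\sum_{t=1}^\infty w_t\,(\gamma^\top z_t)^2\,=\,\infty\qquad\forall\gamma\ne0.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{2.3} fails for some $\gamma$, then no estimator is consistent at both $\vt_0$ and $\vt_0+(0,0,\gamma)$.
\item[(ii)] If \eqref{2.3} holds, then $\hvt$ exists with probability tending to one and is consistent. More precisely, $\lambda_{\min}(V_n)\to\infty$ and $V_n^{1/2}(\hvt-\vt_0)=O_P(1)$.
\item[(iii)] In case (P), and for all three families in the bounded case, \eqref{2.3} implies all conclusions of Theorem~\ref{T1}.
\end{itemize}
\end{thm}

\begin{rem}
For a Poisson process with a diverging trend, the estimator is therefore normal and efficient unless consistent estimation is impossible. This includes exponential growth. For instance, let $p=q=1$, $a_0\ge0$, $b_0>0$, $a_0+b_0<1$, and $z_t=(1,t)^\top$ with a positive coefficient of $t$. Then $m_t=\beta t+O(1)$ with $\beta>0$. We may take $\tau=e^{\beta/2}$ and $\A\subset(-1/\tau,1/\tau)$, provided that $(a_0+b_0)\tau<1$.
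\end{rem}

\begin{rem}\label{R2}
Consider (N) or (S) under \eqref{2.2}, with a trend that is bounded from below. Let the covariates be linearly independent functions of the form $t^\alpha(\ln(t))^k\pi(t)$, with $\alpha\ge0$, $k\in\N_0$, and $\pi$ a periodic sequence. Then (A3) holds. Indeed, $g(m_t)=m_t+O(1)$, so the recursion for $m_t$ is linear and stable up to a bounded term. By Taylor's formula, the first $p+q$ components of $x_t$ are then, up to $O(1)$, finite linear combinations of functions of the same form. If $u^\top V_nu\le1$, it follows that $u^\top x_t=F(t)+O(n^{-1/2})$, where $F$ lies in a fixed finite-dimensional space of such functions and $\sum_{t\le n}F(t)^2\le C$. Expand $F$ in the functions $(t/n)^\alpha(\ln(t/n))^k$ on each residue class of a common period. Their Gram matrix divided by $n$ has a non-singular limit, and so $\max_{t\le n}|F(t)|\le C(\ln(n))^Cn^{-1/2}$.
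\end{rem}

In applications of (N), the shape parameter is rarely known. One then maximizes a working likelihood and uses a sandwich estimator.

\begin{prop}\label{P2.2}
Suppose that the data follow (N) and that (A1) to (A4) hold. Let $\ell$ be replaced by
\begin{itemize}
\item[(a)] the negative binomial log-likelihood with any fixed shape parameter $\kappa'>0$, or
\item[(b)] the Poisson log-likelihood, in which case we assume \eqref{2.2} and bounded covariates.
\end{itemize}
Define $\widehat J_n$ with $I(\nu)=-E_\nu\ddot\ell(X,\nu)$, which does not depend on $\kappa$. Define $\widehat K_n$ in the same way with the weights $\dot\ell(X_t,\nu_t(\hvt))^2$. Then
\[
\big(\widehat J_n\widehat K_n^{-1}\widehat J_n\big)^{1/2}\,(\hvt-\vt_0)\,\dto\,\mathcal N(0,\Id_d).
\]
\end{prop}

For bounded covariates, (A3) and (A4) hold as soon as $\lambda_{\min}(\sum_{t\le n}z_tz_t^\top)\to\infty$; see the proof of Theorem~\ref{T2}. Hence the conjecture of \citet{LFF17} on non-random covariates is true for log-linear models that satisfy (A1) and \eqref{2.2}, and convergence of the Gram matrix is not needed.

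\section{An application to a logarithmic trend}
\label{S3}

We turn to the model for which \citet[Section~3]{LN25} posed the estimation problem,
\begin{equation}\label{3.1}
X_t=\lfloor\sigma_tY_t\rfloor,\qquad\ln(\sigma_t)\,=\,a\ln(\sigma_{t-1})+b\ln(X_{t-1}+1)+c\ln(t).
\end{equation}
The $Y_t$ are independent copies of $Y$. The initial values $\sigma_0>0$ and $X_0$ may be random, if they are independent of $(Y_t)_{t\ge1}$. We drop the index $0$ of the true parameter and assume
\[
a\ge0,\qquad b,c>0,\qquad\lambda:=a+b<1,\qquad\A=[-\bar a,\bar a]\ \text{ with }\ a<\bar a<1.
\]
The exponent of the trend is $\theta=c/(1-\lambda)$. Estimators of $\lambda$ and $\theta$ are obtained by substitution. Let $\mu=E\ln(Y)$, $s^2=\var(\ln(Y))$, and
\[
\Sigma\,=\,\frac{1-a\lambda}{b^2}\begin{pmatrix}(1-\lambda^2)(1-a\lambda)&(1-\lambda^2)(1-a^2)\\(1-\lambda^2)(1-a^2)&(1-a^2)(1-a\lambda)\end{pmatrix}.
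\]
This is the asymptotic covariance matrix known from stationary ARMA(1,1) models.

\begin{prop}\label{P3.1}
Let the distribution of $Y$ be known and as in (S), and let $I_f=\int(\varphi')^2f$. Then the maximum likelihood estimator is efficient and satisfies
\begin{gather*}
\sqrt n\,\big(\widehat\lambda_n-\lambda,\ \widehat a_n-a\big)\,\dto\,\mathcal N\big(0,\Sigma/(s^2I_f)\big),\qquad
\sqrt n\,(\widehat c_n-c)\,=\,-\theta\sqrt n\,(\widehat\lambda_n-\lambda)+o_P(1),\\
\sqrt n\,\ln(n)\,(\widehat\theta_n-\theta)\,\dto\,\mathcal N\bigg(0,\ \frac{(1-a)^2}{(1-\lambda)^2\,I_f}\Big\{1+\frac{2\mu^2(1-a\lambda)}{s^2(1-a)(1-\lambda)}\Big\}\bigg).
\end{gather*}
\end{prop}

Thus collinearity makes the joint limit of $(\widehat a_n,\widehat b_n,\widehat c_n)$ singular, but all three estimators converge at the rate $\sqrt n$, for every $c>0$. The rate for $\theta$ equals that of Leucht and Neumann. Their estimator is centered at a projection which depends on $n$, while $\widehat\theta_n$ is centered at $\theta$ itself.

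If the distribution of $Y$ is unknown, we absorb $\mu$ in an intercept. That is, we take $z_t=(\ln(t),1)^\top$ and let $\widetilde\vt_n$ minimize $\sum_{t=1}^n(U_t-\nu_t(\vt))^2$ over $\A\times\R^3$.

\begin{prop}\label{P3.2}
Suppose only that $Y$ has a bounded density and that $E(\ln^+(Y))^2<\infty$. Then $(\widetilde a_n,\widetilde b_n,\widetilde c_n)$ is consistent, with an error of order $O_P(n^{-1/2}+n^{-\theta+\epsilon})$ for every $\epsilon>0$. If $\theta>1/2$, then
\[
\sqrt n\,\big(\widetilde\lambda_n-\lambda,\ \widetilde a_n-a,\ \widetilde\theta_n-\theta\big)\,\dto\,\mathcal N\Big(0,\ \diag\big(\Sigma,\ s^2(1-a)^2/(1-\lambda)^2\big)\Big).
\]
\end{prop}

The term $n^{-\theta+\epsilon}$ comes from rounding. We leave open whether the rate $\sqrt n$ is attainable if $\theta\le1/2$ and the distribution of $Y$ is unknown. For the COVID-19 data of Leucht and Neumann, the estimated exponent is $2.48$.

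\section{Proof of Theorem~\ref{T1}}
\label{S4}

The proof rests on three lemmas, for which we first collect some notation and estimates. Constants $C$ do not depend on $t$, $n$, or $a\in\A$. A dependence on the auxiliary numbers $R$ and $K$ is indicated by a subscript. The lag operator is denoted by $L$.

By (A1), there is some $\rho\in(0,1/\tau)$ such that $|A_a(\zeta)|\ge1/C$ for $|\zeta|\le1/\rho$ and $a\in\A$. By Cauchy's estimates, the $k$th Taylor coefficients of $1/A_a$ and $1/(A_aA_{a'})$ are $O(\rho^k)$. In particular, $1/A_a(\zeta)=\sum_k\pi_k(a)\zeta^k$ with
\begin{equation}\label{4.1}
|\pi_k(a)|\le C\rho^k,\qquad|\pi_k(a)-\pi_k(a')|\le C\rho^k\,|a-a'|.
\end{equation}
The initialization error $e_t=\nu_t(\vt_0)-\nu_t$ is non-random, and $|e_t|\le C\rho^t$. We often use that $w_t\ge1$ and $w_t\le C\tau^{2k}w_{t-k}$, which includes $w_t\le C\tau^{2t}$.

Let $\dot\ell_t=\dot\ell(X_t,\nu_t)$ and $\ddot\ell_t=\ddot\ell(X_t,\nu_t)$. Let $D_t=D_t(R)$ be the supremum of $|\ddot\ell(X_t,\cdot)|+|\dddot\ell(X_t,\cdot)|$ over $[\nu_t-R,\nu_t+R]$ plus the Lipschitz constant of $I$ on this interval. From (A2) and Lemma~\ref{L7.1} we obtain, for every fixed $r$,
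\begin{equation}\label{4.2}
\begin{aligned}
\|\dot\ell_t\|_r&\le Cw_t^{1/2},&\qquad\|D_t\|_r&\le C_R\,w_t,\\
\|U_t-g(m_t)\|_r&\le Cw_t^{-1/2},&\qquad\|I(\nu_t)-I(m_t)\|_r&\le Cw_t^{1/2}.
\end{aligned}
\end{equation}
In case (P) we used that $I(\nu)=e^\nu$ and that $w(\nu_t)/w_t$ and its inverse are at most $e^{|\nu_t-m_t|}$.

Define, with the presample values of the fitted recursion,
\[
Z_t=\big(\nu_{t-1}(\vt_0),\dots,\nu_{t-p}(\vt_0),U_{t-1},\dots,U_{t-q},z_t^\top\big)^\top,\qquad Z_t(a)=\sum_{k=0}^{t-1}\pi_k(a)Z_{t-k}.
\]
Subtracting the recursions for $\vt$ and $\vt_0$ gives $A_a(L)(\nu_t(\vt)-\nu_t(\vt_0))=(\vt-\vt_0)^\top Z_t$. Hence we have the exact identity
\begin{equation}\label{4.3}
\nu_t(\vt)\,=\,\nu_t(\vt_0)+(\vt-\vt_0)^\top Z_t(a)\qquad\forall\vt=(a,b,c)\in\Theta.
\end{equation}
We normalize by $\psi_t=(V_n^{-1/2})^\top Z_t$ and $\psi_t(a)=(V_n^{-1/2})^\top Z_t(a)$, and we put
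\[
\Psi_t=\sum_{k=0}^{t-1}\rho^k|\psi_{t-k}|,\qquad\delta_t=\sum_{k=0}^{t-1}\rho^k\Big(h_{t-k}+\frac1{n\,w_{t-k}}\Big)^{1/2},\qquad\omega_t=w_t\,\delta_t^2.
\]
By \eqref{4.1}, $C\Psi_t$ bounds both $|\psi_t(a)|$ and the Lipschitz constant of $a\mapsto\psi_t(a)$. The definition of $V_n$ implies
\begin{equation}\label{4.4}
\big|(V_n^{-1/2})^\top(y,0)\big|\,\le\,|y|/\sqrt n\qquad\forall y\in\R^{p+q}.
\end{equation}
The vector $Z_t-x_t$ has the form $(y,0)$, and its $L^r$ norm is at most $Cw_t^{-1/2}$. Therefore
\begin{equation}\label{4.5}
\|\Psi_t\|_r\le C\delta_t,\qquad\|\psi_t(a)-E\psi_t(a)\|_r\le C(nw_t)^{-1/2}.
\end{equation}
The Cauchy--Schwarz inequality and $\sum_tw_th_t\le d$ yield
\begin{equation}\label{4.6}
\omega_t\,\le\,C\sum_{k=0}^{t-1}(\rho\tau)^k\big(w_{t-k}h_{t-k}+n^{-1}\big),\qquad\sum_{t=1}^n\omega_t\le C.
\end{equation}
Under (A3) we have $\max_t\delta_t\to0$. Then $\sum_tE\Psi_t^4\to0$, and so $\max_t\Psi_t\pto0$.

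The first lemma shows that the counts are absolutely regular, uniformly in $n$.

\begin{lem}\label{L4.1}
Suppose that (A1) and (A2) hold. For every $s<n$ there is a version $(X_t')_{t\le n}$ of the count process which is independent of $X_1,\dots,X_s$, such that
\[
\lim_{N\to\infty}\,\sup_{s,n}\,P\big(X_t\ne X_t'\text{ for some }t\in[s+N,n]\big)\,=\,0.
\]
\end{lem}

\begin{proof}
Up to time $s$, let $X'$ be an independent copy. For $t>s$, we propose $X_t$ as the value of $X_t'$ and accept it with probability $1\wedge\big(P_{\nu_t'}(\{X_t\})/P_{\nu_t}(\{X_t\})\big)$. After a rejection, $X_t'$ is drawn from the distribution proportional to $(P_{\nu_t'}-P_{\nu_t})^+$. The auxiliary randomness is independent of $X$. Given the joint past, $X_t'$ has the distribution $P_{\nu_t'}$. Hence $X'$ is a version of $X$ which is independent of $X_1,\dots,X_s$.

For $t>s$, let $E_t$ be the event that there is no rejection at the times $t,\dots,n$. Write $B/A=\sum_j\beta_j\zeta^j$. If there is no rejection at the times $t,\dots,u-1$, then $\nu_u'=\nu_u+y_{u,t}$, where
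\[
y_{u,t}\,=\,\sum_{j=u-t+1}^{u-1}\beta_j\,(U_{u-j}'-U_{u-j}),\qquad\|y_{u,t}\|_r\,\le\,C(\rho\tau)^{u-t}\,w_u^{-1/2}.
\]
This bound follows from \eqref{4.2} and involves only the marginal distributions of the two versions. Put $\xi_{u,t}=\big(\ell(X_u,\nu_u)-\ell(X_u,\nu_u+y_{u,t})\big)^+$ and $\Xi_{t,k}=\sum_{u=t+k}^n\xi_{u,t}$. Given the whole process $X$ and the construction before time $t$, the probability of no rejection at the times $t,\dots,u$ is $\exp(-\xi_{t,t}-\dots-\xi_{u,t})$.

If $|y_{u,t}|\le R$, then $\xi_{u,t}\le|y_{u,t}\dot\ell_u|+y_{u,t}^2D_u$. Thus \eqref{4.2} and Markov's inequality give
\[
P(\Xi_{t,k}>x)\,\le\,(C/R+C_R/x)\,(\rho\tau)^k.
\]
Given $\epsilon>0$, we can therefore choose $x$ and $k$ such that $P(\Xi_{t,0}>x)\le\epsilon$ and $E(1\wedge\Xi_{t,k})\le\epsilon$ for all $s,t,n$. Let $G_t$ be the event of a rejection in $[t,t+k)$. The second bound implies $P(G_t)\ge P(E_t^c)-\epsilon$. The first one then yields
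\[
P(E_{t+k})-P(E_t)\,=\,E\big[\1_{G_t}\exp(-\Xi_{t+k,0})\big]\,\ge\,e^{-x}\big(P(E_t^c)-2\epsilon\big).
\]
We sum over $t=s+1+jk$, $0\le j<J$. Since $P(E_t^c)$ is non-increasing in $t$, we obtain $P(E_{s+1+Jk}^c)\le2\epsilon+e^x/J$.
\end{proof}

Let
\[
\widetilde H_n(a)=\sum_{t=1}^nI(\nu_t)\,\psi_t(a)\psi_t(a)^\top,\qquad H_n(a)=E\widetilde H_n(a).
\]

\begin{lem}\label{L4.2}
Under (A1) to (A3), $\sup_{a\in\A}|\widetilde H_n(a)-H_n(a)|\pto0$. In cases (N) and (S), the same holds with $I$ replaced by $1$, and then $\max_th_t\to0$ is not needed.
\end{lem}

\begin{proof}
The Lipschitz constant of $\widetilde H_n$ is at most $C\sum_tI(\nu_t)\Psi_t^2$, which has bounded expectation. So it suffices to show that $\var(v^\top\widetilde H_n(a)v)\to0$ for fixed $a$ and $|v|=1$. We write
\[
v^\top\widetilde H_n(a)v=\sum_t\omega_tT_t,\qquad T_t=\frac{I(\nu_t)}{w_t}\Big(\frac{v^\top\psi_t(a)}{\delta_t}\Big)^2,\qquad\|T_t\|_4\le C.
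\]
For $s<t$, the coupling of Lemma~\ref{L4.1} gives $|\cov(T_s,T_t)|=|E[T_s(T_t-T_t')]|\le C\|T_t-T_t'\|_2$. Suppose that the two versions agree at the times $t-k,\dots,t-1$. Then, by \eqref{4.4}, both $|\nu_t-\nu_t'|$ and $\sqrt n\,|\psi_t(a)-\psi_t'(a)|$ are at most $C\sum_{j>k}\rho^j|U_{t-j}-U_{t-j}'|$. This sum has expectation at most $C(\rho\tau)^kw_t^{-1/2}$. Furthermore, $\delta_t\ge(nw_t)^{-1/2}$, the variables $\nu_t-m_t$ are tight, and $I/w_t$ is uniformly Lipschitz on $[m_t-R,m_t+R]$. Hence $T_t-T_t'\to0$ as $t-s\to\infty$, uniformly, in probability and thus in $L^2$. With \eqref{4.6} we get, for every $N$,
\[
\var\Big(\sum_t\omega_tT_t\Big)\,\le\,\epsilon_N+2N\sum_t\var(\omega_tT_t),
\]
where $\epsilon_N\to0$ does not depend on $n$.

To bound the last sum, we compare $\omega_tT_t$ with the constant $I(m_t)(v^\top E\psi_t(a))^2$. By \eqref{4.2} and \eqref{4.5},
\[
\sqrt{\var(\omega_tT_t)}\,\le\,Cw_t^{1/2}\delta_t^2+Cw_t\delta_t(nw_t)^{-1/2}\,=\,C\sqrt{\omega_t}\,\big(\delta_t+n^{-1/2}\big).
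\]
So $\sum_t\var(\omega_tT_t)\to0$ by (A3). If $I$ is replaced by $1$, the first term of this bound is absent.
\end{proof}

\begin{lem}\label{L4.3}
Suppose that (A1), (A2), and (A4) hold and that $V_n$ is invertible. Then, for large $n$ and all $a\in\A$, the eigenvalues of $H_n(a)$ and of $\sum_tw_tE[\psi_t(a)\psi_t(a)^\top]$ lie in $[1/C,C]$.
\end{lem}

\begin{proof}
The upper bounds follow from \eqref{4.5} and \eqref{4.6}. For $u=(\alpha,\beta,\gamma)$, partitioned like $\vt$, let $\Gamma(u)=\sum_tw_tE(u^\top Z_t)^2$. We first show that
\begin{equation}\label{4.7}
\Gamma(u)\,\ge\,C^{-1}\,n\,|(\alpha,\beta)|^2.
\end{equation}
Identify $\alpha$ and $\beta$ with the polynomials $\sum_{i\ge1}\alpha_i\zeta^i$ and $\sum_{j\ge1}\beta_j\zeta^j$. For $t>p+q$,
\[
A(L)\,u^\top Z_t\,=\,(\alpha B+\beta A)(L)\,U_t\,+\,\text{a non-random term}.
\]
The linear map $(\alpha,\beta)\mapsto\alpha B+\beta A$ is injective. Indeed, $A$ and $B$ are coprime, so $\alpha B+\beta A=0$ implies $\alpha=AQ$ and $\beta=-BQ$ for a polynomial $Q$ with $Q(0)=0$. If $Q\ne0$, then $\deg A<p$ and $\deg B<q$, which contradicts (A1).

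By (A4), we can fix $K$ such that, for large $n$, at least $n/2$ indices $t>p+q$ satisfy $m_{t-1},\dots,m_{t-p-q}\ge-K$. For such a $t$, consider the covariance matrix of $w_t^{1/2}(U_{t-1},\dots,U_{t-p-q})$. Its trace is bounded by \eqref{4.2}. Its determinant is the product of the successive linear prediction error variances. It is therefore at least
\[
\prod_{j=1}^{p+q}w_t\,E\var(U_{t-j}\mid\F_{t-j-1})\,\ge\,1/C,
\]
by (A2) and Lemma~\ref{L7.1}(iii). So its smallest eigenvalue is at least $1/C$, and hence $w_t\var(A(L)u^\top Z_t)\ge C^{-1}|(\alpha,\beta)|^2$. Summation over these $t$ proves \eqref{4.7}, since $\sum_{t>p}w_tE(A(L)u^\top Z_t)^2\le C\,\Gamma(u)$.

It follows from \eqref{4.7} and the bound for $Z_t-x_t$ that
\[
u^\top V_nu\,\le\,2\,\Gamma(u)+Cn\,|(\alpha,\beta)|^2\,\le\,C\,\Gamma(u).
\]
Since $\psi_t=A_a(L)\psi_t(a)$, with $\psi_t(a)=0$ for $t\le0$, we obtain for $|v|=1$
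\[
1\,\le\,C\sum_tw_tE(v^\top\psi_t)^2\,\le\,C\sum_tw_tE(v^\top\psi_t(a))^2.
\]
This proves the assertion on the second matrix. The indices with $m_t<-K$ contribute at most $C\sum_t\omega_t\1(m_t<-K)$ to the last sum. By \eqref{4.6} and (A4), this is arbitrarily small for large $K$ and $n$. The events $\{|\nu_t-m_t|>R\}$ contribute at most $C/R$, by the Cauchy--Schwarz inequality. Thus half of the lower bound remains if $K$ and $R$ are large. On the remaining part, $I(\nu_t)\ge w_t/C_{K,R}$ by Lemma~\ref{L7.1}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $v\in\R^d$ and $a\in\A$, treated as unrelated variables, define
\[
\Lambda_n(v,a)\,=\,\sum_{t=1}^n\Big\{\ell\big(X_t,\nu_t+e_t+v^\top\psi_t(a)\big)-\ell\big(X_t,\nu_t+e_t\big)\Big\}.
\]
This function is concave in $v$ and vanishes at $v=0$. By \eqref{4.3},
\begin{equation}\label{4.8}
\LL_n(\vt)-\LL_n(\vt_0)\,=\,\Lambda_n\big(V_n^{1/2}(\vt-\vt_0),\,a\big)\qquad\forall\vt=(a,b,c)\in\Theta.
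\end{equation}

\emph{Step 1: The score.} Let
\[
S_n(a)=\sum_t\dot\ell_t\,\psi_t(a)=\sum_{k\ge0}\pi_k(a)\,S_{n,k},\qquad S_{n,k}=\sum_{t>k}\dot\ell_t\,\psi_{t-k}.
\]
Each $S_{n,k}$ is a sum of martingale differences, and so
\[
E|S_{n,k}|^2\,\le\,C\sum_{t>k}w_t\Big(h_{t-k}+\frac1{n\,w_{t-k}}\Big)\,\le\,C\tau^{2k}.
\]
Hence $E\sum_k\rho^k|S_{n,k}|\le C$. By \eqref{4.1}, both $\sup_a|S_n(a)|$ and the Lipschitz constant of $S_n(\cdot)$ are $O_P(1)$.

\emph{Step 2: A quadratic expansion.} Fix $M$, and take $R=1+\sup_t|e_t|$. With probability tending to one, $|v^\top\psi_t(a)|\le1$ for all $t$, $a$, and $|v|\le M$. Taylor's formula then gives, with a constant depending on $M$,
\[
\Big|\Lambda_n(v,a)-v^\top S_n(a)-\frac12\sum_t\ddot\ell_t\,(v^\top\psi_t(a))^2\Big|\,\le\,C\sum_tD_t\big(\Psi_t|e_t|+\Psi_t^3\big).
\]
The right-hand side has expectation at most $C\sum_tw_t\delta_t\rho^t+C\sum_t\omega_t\delta_t$. The second sum tends to zero by (A3). So does the first, since each term tends to zero and is bounded by $C(\rho\tau)^t$.

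In case (P), $\ddot\ell_t=-I(\nu_t)$. Otherwise, the entries of $\sum_t(\ddot\ell_t+I(\nu_t))\psi_t(a)\psi_t(a)^\top$ are sums of martingale differences with variance at most $C\sum_t\delta_t^4\to0$. Their Lipschitz constants in $a$ are $O_P(1)$. With Lemma~\ref{L4.2} we conclude that
\begin{equation}\label{4.9}
\sup_{|v|\le M,\ a\in\A}\big|\Lambda_n(v,a)-v^\top S_n(a)+v^\top H_n(a)\,v/2\big|\,\pto\,0.
\end{equation}

\emph{Step 3: The global maximizer.} Let $\epsilon>0$. By Step~1, Lemma~\ref{L4.3}, and \eqref{4.9}, there is some $M$ such that, for large $n$,
\begin{equation}\label{4.10}
P\big(\Lambda_n(v,a)<0\ \text{ for all }|v|=M\text{ and }a\in\A\big)\,\ge\,1-\epsilon.
\end{equation}
On this event, concavity gives $\Lambda_n(v,a)<0$ for all $|v|\ge M$ and all $a$. By \eqref{4.8}, $\LL_n$ then attains its maximum, and all maximizers lie in the compact set $\{\vt\in\Theta\colon|V_n^{1/2}(\vt-\vt_0)|\le M\}$.

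On this set, $|(a,b)-(a_0,b_0)|\le M/\sqrt n$. By the Lipschitz bounds, we may thus replace $S_n(a)$ and $H_n(a)$ by $S_n=S_n(a_0)$ and $H_n=H_n(a_0)$. Moreover, $a_0$ is an interior point of $\A$, so $\vt_0+V_n^{-1/2}v\in\Theta$ for $|v|\le M$ and large $n$. Hence, uniformly on bounded sets,
\begin{equation}\label{4.11}
\LL_n(\vt_0+V_n^{-1/2}v)-\LL_n(\vt_0)\,=\,v^\top S_n-v^\top H_nv/2+o_P(1).
\end{equation}
The quadratic function on the right is uniformly strictly concave. It follows that
\begin{equation}\label{4.12}
V_n^{1/2}(\hvt-\vt_0)\,=\,H_n^{-1}S_n+o_P(1).
\end{equation}

\emph{Step 4: Asymptotic normality.} The sum of a martingale difference array is asymptotically standard normal if its conditional variances add up to $1+o_P(1)$ and its fourth moments add up to $o(1)$; see \citet[Corollary~3.1 and the subsequent remarks]{HH80}. The conditional covariances of the terms of $S_n$ add up to $\widetilde H_n(a_0)=H_n+o_P(1)$. In cases (N) and (S), the fourth moments add up to at most $C\sum_t\delta_t^4\to0$.

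In case (P), single terms need not be negligible. We therefore write $X_t$ as a sum of $N_t=\lceil w_t\rceil$ conditionally independent Poisson variables with mean $\sigma_t/N_t$, and we split $\dot\ell_t=X_t-\sigma_t$ accordingly. The refined array has the same sum of conditional covariances. Its fourth moments add up to
\[
\sum_tE\big[|\psi_t(a_0)|^4\,(\sigma_t+3\sigma_t^2/N_t)\big]\,\le\,C\sum_t\omega_t\delta_t^2\,\to\,0.
\]
In all cases, the Cram\'er--Wold device gives $\Delta_n:=(H_n^{-1/2})^\top S_n\dto\mathcal N(0,\Id_d)$.

\emph{Step 5: The information matrices.} Let $\vt=\vt_0+V_n^{-1/2}v$ with $|v|\le M$. Differentiation of \eqref{4.3} gives $\nabla\nu_t(\vt)=Z_t(a)+(\nabla_a[v^\top\psi_t(a)],0,0)$, where $v$ is held fixed in the last term. By \eqref{4.4} and $|a-a_0|\le M/\sqrt n$,
\[
(V_n^{-1/2})^\top\nabla\nu_t(\vt)\,=\,\psi_t(a_0)+O(n^{-1/2}\Psi_t).
\]
Moreover, $|I(\nu_t(\vt))-I(\nu_t)|\le CD_t(|e_t|+\Psi_t)$ on the event used in Step~2, and always if $\vt=\vt_0$. Since $\sum_t\omega_t(\rho^t+\delta_t+n^{-1/2})\to0$, we obtain
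\[
(V_n^{-1/2})^\top J_nV_n^{-1/2}=H_n+o(1),\qquad(V_n^{-1/2})^\top\widehat J_nV_n^{-1/2}=H_n+o_P(1).
\]
In particular, $C^{-1}V_n\le J_n\le CV_n$. The Cholesky factors of the two left-hand sides are $J_n^{1/2}V_n^{-1/2}$ and $\widehat J_n^{1/2}V_n^{-1/2}$. By continuity, both equal $H_n^{1/2}+o_P(1)$. Now (i) and (ii) follow from \eqref{4.11} and \eqref{4.12}.

A change of the presample values alters $\psi_t(a_0)$ by a non-random term of order $t\rho^tn^{-1/2}$. It thus alters $S_n$ and $H_n$ by $o_P(1)$, which proves the claim on the exact log-likelihood. Finally, Step~3 also applies to the maximum over $\Theta\cap\Theta_0$. So the statistic in (iii) is, up to $o_P(1)$, the squared length of the projection of $\Delta_n$ on a non-random subspace of dimension~$j$.
\end{proof}

\section{Proofs of Theorem~\ref{T2} and Propositions~\ref{P2.1} and~\ref{P2.2}}
\label{S5}

\begin{proof}[Proof of Theorem~\ref{T2}]
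(i) Replacing $c_0$ by $c_0+\gamma$ changes $\nu_t$, as a function of the past counts, by the non-random amount $y_t=\sum_{k<t}\pi_k(a_0)\gamma^\top z_{t-k}$. Since $\rho\tau<1$, we have $\sum_tw_ty_t^2<\infty$. The log-likelihood ratio is $\sum_{t\le n}\{y_t\dot\ell_t+O(y_t^2D_t)\}$. By \eqref{4.2}, it is $O_P(1)$ under $\vt_0$. Hence events whose probability tends to one under $\vt_0$ cannot have a probability tending to zero under $\vt_0+(0,0,\gamma)$.

(iii) Condition (A4) is void. Under \eqref{2.3}, $u^\top V_nu$ increases to infinity for each $u\ne0$. By compactness of the unit sphere, $\lambda_{\min}(V_n)\to\infty$. Since
\[
h_t\,\le\,\min\big\{1/w_t,\ |x_t|^2/\lambda_{\min}(V_n)\big\},
\]
(A3) holds if $(x_t)_t$ is bounded or if $w_t\to\infty$.

(ii) It remains to prove \eqref{4.10} in cases (N) and (S) with $m_t\to\infty$, where (A3) may fail. We have $h_t\le1$, and $\max_t|(V_n^{-1/2})^\top(Z_t-x_t)|\pto0$ by \eqref{4.4} and a bound on fourth moments. Together with Lemmas~\ref{L4.2} and~\ref{L4.3}, this shows that, with probability tending to one,
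\begin{equation}\label{5.1}
\max_t\Psi_t\le C\qquad\text{and}\qquad\sum_t\psi_t(a)\psi_t(a)^\top\ge C^{-1}\Id_d\quad\forall a\in\A.
\end{equation}
Also, $\delta_t\to0$ for each fixed $t$. Therefore, for every $x\in\R$,
\begin{equation}\label{5.2}
E\sum_t\Psi_t^2\,\1(\nu_t<x)\,\le\,C\sum_t\delta_t^2\,P(\nu_t<x)^{1/2}\,\to\,0.
\end{equation}

For a sequence $y=(y_t)_t$, let $\Lambda(y)=\sum_t\{\ell(X_t,\nu_t+y_t)-\ell(X_t,\nu_t)\}$. If $y$ is predictable, then $\exp\{\Lambda(y)/2+\sum_t\mathcal H(\nu_t,y_t)\}$ has expectation one, with $\mathcal H$ from Lemma~\ref{L7.2}. Take $y_t=v^\top\psi_t(a)$ with fixed $a$ and $|v|=M\ge1$. By Lemma~\ref{L7.2}, \eqref{5.1}, and \eqref{5.2}, we have with probability tending to one
\[
\sum_t\mathcal H(\nu_t,y_t)\,\ge\,\frac1{CM}\sum_ty_t^2\,\1(\nu_t\ge CM)\,\ge\,2\epsilon_0M,
\]
where $\epsilon_0>0$ does not depend on $M$, $v$, or $a$. Markov's inequality gives
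\[
P\big(\Lambda(y)>-2\epsilon_0M\big)\,\le\,e^{-\epsilon_0M}+o(1).
\]
Choose a net in $\{|v|=M\}\times\A$ with mesh $1$ in $v$ and mesh $1/M$ in $a$. It has at most $CM^{d+p}$ points. So $\Lambda(y)\le-2\epsilon_0M$ at all its points, with probability at least $1-CM^{d+p}e^{-\epsilon_0M}-o(1)$.

Now let $y$ belong to an arbitrary point $(v,a)$ with $|v|=M$, and let $y'$ belong to a neighboring point of the net. Put $e=(e_t)_t$ and $y''=2(y'-y)-e$. Then $y'$ is the midpoint of $e+2y$ and $y''$, and concavity yields
\[
\Lambda_n(2v,a)\,=\,\Lambda(e+2y)-\Lambda(e)\,\le\,2\Lambda(y')+|\Lambda(y'')|+|\Lambda(e)|.
\]
By \eqref{4.1}, $y_t''=\sum_{k<t}v_k^\top\psi_{t-k}-e_t$ with $|v_k|\le C\rho^k$. Under \eqref{5.1}, the last two terms are therefore at most
\[
C\sum_k\rho^k|S_{n,k}|\,+\,C\sum_t\big\{|e_t\dot\ell_t|+D_t(\Psi_t^2+e_t^2)\big\}.
\]
This bound is $O_P(1)$, since Step~1 above did not use $\max_th_t\to0$. It does not depend on $M$, $v$, or $a$. For large $M$ we obtain \eqref{4.10} with radius $2M$, and the assertion follows as at the beginning of Step~3.
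\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2.1}]
Let $\eta_t=U_t-g(\nu_t)$ and $\alpha_i=\max\{|a_{0,i}|,|a_{0,i}+b_{0,i}|\}$. Since $0\le g'\le1$,
\[
|\nu_t-m_t|\,\le\,\sum_i\alpha_i\,|\nu_{t-i}-m_{t-i}|+\sum_j|b_{0,j}|\,|\eta_{t-j}|.
\]
By \eqref{2.2}, $1-\sum_i\alpha_i\zeta^i$ has no zero with $|\zeta|\le\tau$. Iteration gives, for some $\rho_1<1/\tau$,
\begin{equation}\label{5.3}
|\nu_t-m_t|\,\le\,C\rho_1^t+C\sum_{k=1}^{t-1}\rho_1^k\,|\eta_{t-k}|.
\end{equation}
In cases (N) and (S), $\|\eta_t\|_r\le C_r$ by Lemma~\ref{L7.1}(ii), and we are done. In case (P), that lemma gives $Ee^{r|\eta_t|}\le C_r$ for all $r$. By \eqref{5.3} and Jensen's inequality, $Ee^{r|\nu_t-m_t|}\le C_r$ for all $r$. Hence $\|\eta_t\|_r\le C\|w(\nu_t)^{-1/2}\|_r\le Cw_t^{-1/2}$. We insert this in \eqref{5.3} and use \eqref{2.1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2.2}]
The working criterion is concave and satisfies $E_\nu\dot\ell(X,\nu)=0$. Let $G(\nu)=E_\nu[\dot\ell(X,\nu)^2]$. In case (a),
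\[
I(\nu)=\frac{\kappa'e^\nu}{\kappa'+e^\nu},\qquad G(\nu)=\frac{\kappa'^2\,(e^\nu+e^{2\nu}/\kappa)}{(\kappa'+e^\nu)^2}.
\]
Both functions are bounded, Lipschitz, and bounded away from zero on every half-line $[-R,\infty)$. The bounds \eqref{4.2} follow from \eqref{7.1} with $\kappa'$ in place of $\kappa$.

In case (b), $I(\nu)=e^\nu$ and $G(\nu)=e^\nu+e^{2\nu}/\kappa$. With the notation of the preceding proof, $0\le U_t\le\nu_t^++\ln(2)+\eta_t^+$. So $U_t$ differs by at most $\ln(2)+\eta_t^+$ from a point between $0$ and $\nu_t$, which gives
\[
|\nu_t|\,\le\,\sum_i\alpha_i|\nu_{t-i}|+\sum_j|b_{0,j}|\,\eta_{t-j}^++C.
\]
All moments of $e^{\eta_t}=(X_t+1)/(\sigma_t+1)$ are bounded. As above, $Ee^{r|\nu_t|}\le C_r$ for all $r$. Hence $m_t$ is bounded and \eqref{4.2} holds with $w_t=1$, also for $G$ in place of $I$. On $[m_t-R,m_t+R]$, both $I$ and $G$ are uniformly Lipschitz and bounded away from zero.

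Lemma~\ref{L4.1} concerns only the distribution of the data. Lemmas~\ref{L4.2} and~\ref{L4.3} therefore hold for both $I$ and $G$, and the identity $I=G$ entered the proof of Theorem~\ref{T1} only in Step~4. Let $G_n=\sum_tE[G(\nu_t)\psi_t(a_0)\psi_t(a_0)^\top]$. We obtain \eqref{4.12}, $(G_n^{-1/2})^\top S_n\dto\mathcal N(0,\Id_d)$, and $(V_n^{-1/2})^\top\widehat J_nV_n^{-1/2}=H_n+o_P(1)$.

On the event considered in Step~5, $|\dot\ell(X_t,\nu_t(\hvt))-\dot\ell_t|\le CD_t(|e_t|+\Psi_t)$. The variables $\dot\ell_t^2-G(\nu_t)$ are martingale differences with bounded moments. The arguments of Steps~2 and~5 thus give $(V_n^{-1/2})^\top\widehat K_nV_n^{-1/2}=G_n+o_P(1)$. So the vector in the assertion equals $(H_nG_n^{-1}H_n)^{1/2}H_n^{-1}S_n+o_P(1)$, which is asymptotically standard normal.
\end{proof}

\section{Proofs of Propositions~\ref{P3.1} and~\ref{P3.2}}
\label{S6}

We may condition on $\sigma_0$ and $X_0$, since the limits do not depend on them. Let $\varepsilon_t=\ln(Y_t)$, $t\ge1$, and extend this to an i.i.d.\ sequence indexed by all integers. The rounding error $\eta_t=U_t-\nu_t-\varepsilon_t$ satisfies
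\begin{equation}\label{6.1}
0\,\le\,\eta_t\,\le\,\ln\big(1+1/(\sigma_tY_t)\big).
\end{equation}
Since $U_t\ge0$, we have $\nu_t\ge c\ln(t)-|\nu_0|$. Hence $\eta_t\le C+|\varepsilon_t|$ and, by dominated convergence, $\|\eta_t\|_2\to0$. As in \citet[Section~5]{LN25}, iteration of \eqref{3.1} gives
\begin{equation}\label{6.2}
\nu_t\,=\,\theta\ln(t)+b\sum_{k=1}^{t-1}\lambda^{k-1}(\varepsilon_{t-k}+\eta_{t-k})+o(1)
\end{equation}
with a non-random remainder. Let $\xi_t=(1-aL)(1-\lambda L)^{-1}\varepsilon_t$. Then
\begin{equation}\label{6.3}
\big\|\big(U_{t-1}-\theta\ln(t),\ \nu_{t-1}-U_{t-1}\big)-\big(\xi_{t-1},\,-\varepsilon_{t-1}\big)\big\|_2\,\to\,0.
\end{equation}
The stationary vector $W_t=(1-aL)^{-1}(\xi_t,-\varepsilon_t)^\top$ has the components $\sum_k\lambda^k\varepsilon_{t-k}$ and $-\sum_ka^k\varepsilon_{t-k}$. A direct calculation gives
\begin{equation}\label{6.4}
\cov(W_t)=s^2\,\Sigma^{-1},\qquad(EW_t)^\top\Sigma\,EW_t=\frac{2\mu^2(1-a\lambda)}{(1-a)(1-\lambda)}.
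\end{equation}
Below, the prefix $\Delta$ denotes the deviation of a trial value from the true one. Note that
\begin{equation}\label{6.5}
\Delta c+\theta\,\Delta\lambda\,=\,(1-\lambda-\Delta\lambda)\,\Delta\theta.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P3.1}]
Condition (A1) holds with $\tau=1$ since $b\ne0$. All moments of $\varepsilon_t$ are finite, so \eqref{6.2} gives (A2) with $m_t=\theta\ln(t)$. Then (A4) is void, and (A3) follows as in Remark~\ref{R2}. We use the linear coordinates $v=\sqrt n\,(\Delta\lambda,\,\Delta a,\,\ln(n)(\Delta c+\theta\Delta\lambda))^\top$. Then $(\vt-\vt_0)^\top Z_t=n^{-1/2}v^\top\chi_t$ with
\[
\chi_t\,=\,\big(U_{t-1}-\theta\ln(t),\ \nu_{t-1}+e_{t-1}-U_{t-1},\ \ln(t)/\ln(n)\big)^\top,\qquad t\ge2.
\]
The function $I$ is bounded, and $I(\nu)\to I_f$ as $\nu\to\infty$. By \eqref{6.3}, the information matrix in these coordinates converges to $I_f$ times the second moment matrix of $(W_0^\top,1/(1-a))^\top$. By Theorem~\ref{T1}(ii), $\widehat v$ is asymptotically normal with the inverse matrix as its covariance. The upper left $2\times2$ block of this inverse is $\Sigma/(s^2I_f)$, and its last diagonal entry is
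\[
(1-a)^2\big\{1+(EW_0)^\top\Sigma\,EW_0/s^2\big\}/I_f.
\]
The assertions follow from \eqref{6.4} and \eqref{6.5}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3.2}]
Since the density of $Y$ is bounded, $s^2<\infty$ and $EY^{-\gamma}<\infty$ for all $\gamma\in(0,1)$. Let $\vt_*=(a,b,c,(1-a)\mu)$. Then $\nu_t(\vt_*)=\nu_t+\mu+e_t$ with a non-random $e_t=O(\bar a^t)$. The identity \eqref{4.3} holds with $\vt_*$ in place of $\vt_0$. For a parameter $\vt$ with first component $\alpha$, we write it as
\[
\nu_t(\vt)-\nu_t(\vt_*)=n^{-1/2}v^\top\chi_t(\alpha),\qquad\chi_t(\alpha)=\sum_{k<t}\alpha^k\chi_{t-k},
\]
where now
\[
\chi_t\,=\,\big(U_{t-1}-\theta\ln(t)-E\xi_0,\ \nu_{t-1}(\vt_*)-U_{t-1},\ 1+\ln(t/n),\ 1\big)^\top.
\]
Here $v$ is an invertible linear function of $\vt-\vt_*$, and its first three components are $\sqrt n\,(\Delta\lambda,\Delta a,\Delta c+\theta\Delta\lambda)$. The sum of squares at $\vt$ minus that at $\vt_*$ equals $v^\top H_n(\alpha)v-2v^\top S_n(\alpha)$, where
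\[
H_n(\alpha)=\frac1n\sum_t\chi_t(\alpha)\chi_t(\alpha)^\top,\qquad S_n(\alpha)=\frac1{\sqrt n}\sum_t(\varepsilon_t-\mu+\eta_t-e_t)\,\chi_t(\alpha).
\]

The averages $n^{-1}\sum_t\chi_{t-j}\chi_{t-k}^\top$ are bounded in $L^1$, uniformly in $j,k,n$. For fixed $j$ and $k$ they converge in probability. This follows from \eqref{6.3} and the ergodic theorem for the random components, from Riemann sums for the non-random ones, and from a variance bound for the mixed terms. Therefore $H_n(\alpha)$ converges in probability, uniformly on $\A$, to
\[
H(\alpha)\,=\,\diag\Big(\cov\big((1-\alpha L)^{-1}(\xi_t,-\varepsilon_t)^\top\big),\ (1-\alpha)^{-2}\Id_2\Big).
\]
This matrix is continuous in $\alpha$, and it is positive definite because $b\ne0$.

Let $S_n^0(\alpha)$ be the part of $S_n(\alpha)$ that contains $\varepsilon_t-\mu$. As in Step~1 of Section~\ref{S4}, its supremum and its Lipschitz constant are $O_P(1)$. By \eqref{6.3}, $\max_t|\chi_t(a)|=o_P(\sqrt n)$. So the conditional Lindeberg condition holds, and $S_n^0(a)\dto\mathcal N(0,s^2H(a))$.

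To bound the remaining part, fix $\gamma\in(0,1)$. From \eqref{6.1}, \eqref{6.2}, and $\ln(1+y)\le y^\gamma/\gamma$ we obtain
\[
\eta_t\,\le\,C\,t^{-\gamma\theta}\prod_{k=0}^{t-1}Y_{t-k}^{-\gamma\beta_k},\qquad\beta_0=1,\quad\beta_k=b\lambda^{k-1}\ \ (k\ge1).
\]
The $\beta_k$ lie in $[0,1]$ and are summable. For $\beta\in[0,1]$ we have $EY^{-\gamma\beta}\le(EY^{-\gamma})^\beta$ and $E[Y^{-\gamma\beta}|\ln(Y)|]\le C$. By independence, $E[\eta_t(1+|\varepsilon_j|)]\le Ct^{-\gamma\theta}$ for all $j$. By \eqref{6.2}, $\sup_\alpha|\chi_t(\alpha)|\le C\ln(n)+C\sum_j\rho_1^j|\varepsilon_{t-j}|$ for some $\rho_1<1$. Hence
\[
E\sup_{\alpha\in\A}|S_n(\alpha)-S_n^0(\alpha)|\,\le\,C\,n^{-1/2}\ln(n)\sum_{t=1}^nt^{-\gamma\theta}\,=:\,r_n.
\]
With probability tending to one, a minimizer exists and satisfies $|\widetilde v|\le C\sup_\alpha|S_n(\alpha)|=O_P(1+r_n)$. Taking $\gamma$ close to $1$ gives the stated rate. If $\theta>1/2$, we can achieve $r_n\to0$. Then $\widetilde v=H(a)^{-1}S_n^0(a)+o_P(1)$ as in Step~3, and so $\widetilde v\dto\mathcal N(0,s^2H(a)^{-1})$. We conclude with \eqref{6.4} and \eqref{6.5}.
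\end{proof}

\section{Some auxiliary results}
\label{S7}

In this section, $X\sim P_\nu$ and $U=\ln(X+1)$. Constants may depend on $r$ and $R$, but not on $\nu$.

\begin{lem}\label{L7.1}
For each of the families (P), (N), and (S), and for all $r\ge1$ and $R>0$, the following holds.
\begin{itemize}
\item[(i)] The function $\ell(x,\cdot)$ is concave and belongs to $C^3(\R)$, and
\[
\|\dot\ell(X,\nu)\|_r\le Cw(\nu)^{1/2},\qquad\Big\|\sup_{|y|\le R}\big(|\ddot\ell|+|\dddot\ell|\big)(X,\nu+y)\Big\|_r\le Cw(\nu).
\]
Moreover, $E\dot\ell(X,\nu)=0$, $E\ddot\ell(X,\nu)=-I(\nu)$, and $I$ has Lipschitz constant at most $Cw(\nu)$ on $[\nu-R,\nu+R]$.
\item[(ii)] $\|U-g(\nu)\|_r\le Cw(\nu)^{-1/2}$. Also, $\sup_\nu Ee^{\epsilon|U-g(\nu)|}<\infty$ for some $\epsilon>0$, and in case (P) for every $\epsilon>0$.
\item[(iii)] $I(\nu)/w(\nu)$ and $w(\nu)\var(U)$ are bounded away from zero for $\nu\ge-R$. In case (S), $I(\nu)\to I_f$ as $\nu\to\infty$.
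\end{itemize}
\end{lem}

\begin{proof}
(i) In case (P), everything follows from $\dot\ell=x-e^\nu$. In case (N),
\begin{equation}\label{7.1}
\dot\ell=\frac{\kappa(x-e^\nu)}{\kappa+e^\nu},\qquad\ddot\ell=-\frac{\kappa(x+\kappa)e^\nu}{(\kappa+e^\nu)^2},\qquad|\dddot\ell|\le|\ddot\ell|,
\end{equation}
and the moment bounds follow from $\|X\|_r\le C(1+e^\nu)$.

In case (S), let $\varepsilon=\ln(Y)$ have the distribution function $F$. The probability $P_\nu(\{x\})$ is the integral of $f(u-\nu)$ over $\ln(x)\le u<\ln(x+1)$. Marginals of log-concave functions are log-concave \citep{Pre73}, so $\ell(x,\cdot)$ is concave. If $X\ge1$, the interval has length less than $1$ and contains $\nu+\varepsilon$. Since $|f^{(k)}|\le CM_0^kf$ for $k\le3$, the first three derivatives of $\ell(X,\cdot)$ on $[\nu-R,\nu+R]$ are then bounded by $CM_{R+1}(\varepsilon)^3$.

For $x=0$ we have $\ell(0,\nu)=\ln F(-\nu)$, and we have to show that
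\begin{equation}\label{7.2}
\sup_{u\in\R}\ F(u)\sup_{|y|\le R}\big|(\ln F)^{(k)}(u+y)\big|^r\,<\,\infty,\qquad k=1,2,3.
\end{equation}
Let $\Pi(u)=F(u)-F(u-1)$. From $\int_0^1e^{-my}\,dy\ge1/(1+m)$ for $m\ge0$, and from the definition of $M_R$, we get
\[
f(u)\le M_1(u)\,\Pi(u),\qquad\Pi(u)\,M_R(u)^r\le E\big[M_{R+1}(\varepsilon)^r\big].
\]
In particular, $f/F\le M_1$, and so $|(\ln F)^{(k)}|\le C(f/F)M_1^2\le CM_1^3$. For $u\le0$, log-concavity of $F$ gives $F(u-1)/F(u)\le F(-1)/F(0)<1$. Thus $F(u)\le C\,\Pi(u)$, which proves \eqref{7.2} for these $u$. For $u>0$, we use $F(u+y)\ge F(-R)$ and $fM_1^2\le\Pi M_1^3\le C$.

In cases (N) and (S), the moment bounds allow us to integrate the $\nu$-derivatives of $P_\nu(\{x\})$, $\dot\ell P_\nu(\{x\})$, $\ddot\ell P_\nu(\{x\})$, and $\dot\ell^2P_\nu(\{x\})$ over intervals and to interchange this with summation over $x$. Hence $E\dot\ell$, $E\ddot\ell$, and $I$ are Lipschitz in $\nu$, and the two identities follow.

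(ii) In case (P), let $\sigma=e^\nu$ and $Q=(X+1)/(\sigma+1)$. For integers $r\ge1$, we have $EQ^r\le C$ and $E(X+1)^{-r}\le\min\{1,r!\,\sigma^{-r}\}$, so that $EQ^{-r}\le C$. This gives the exponential moments of $U-g(\nu)=\ln(Q)$. The first bound follows from $|\ln(Q)|\le|Q-1|\max\{1,1/Q\}$ and H\"older's inequality.

In case (N), $X$ is conditionally Poisson with mean $e^{\nu+\varepsilon}$, where $e^\varepsilon$ has a gamma distribution with shape $\kappa$ and mean $1$. In case (S), $|U-g(\nu+\varepsilon)|\le\ln(2)$. In both cases $|g(\nu+\varepsilon)-g(\nu)|\le|\varepsilon|$, and $\varepsilon$ has exponential tails since its density is log-concave.

(iii) Both functions are continuous and positive. In case (S), positivity of $I$ follows from $I(\nu)\ge f(-\nu)^2/F(-\nu)$. It remains to see that they have positive limits as $\nu\to\infty$. In case (P), both limits are $1$, by the delta method and (ii). In the other cases, $U-\nu$ converges in distribution to $\varepsilon$, so $\var(U)\to\var(\varepsilon)$ by (ii). In case (N), $I(\nu)\to\kappa$. In case (S), $\dot\ell(X,\nu)=E(\varphi'(\varepsilon)\mid X)\to\varphi'(\varepsilon)$ almost surely, and so $I(\nu)\to I_f>0$ by (i).
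\end{proof}

\begin{lem}\label{L7.2}
Let $\mathcal H(\nu,y)=-\ln\sum_x\big(P_\nu(\{x\})\,P_{\nu+y}(\{x\})\big)^{1/2}$. In cases (N) and (S), there is a constant $C$ such that
\[
\mathcal H(\nu,y)\,\ge\,C^{-1}\min\{y^2,|y|\}\qquad\text{whenever }\nu\ge|y|+C.
\]
\end{lem}

\begin{proof}
Consider the sequence $(P_\nu(\{x\})^{1/2})_x$ as a function of $\nu$. Its first derivative has Euclidean norm $I(\nu)^{1/2}/2$, and its second derivative has a bounded norm by Lemma~\ref{L7.1}(i). Taylor's formula and Lemma~\ref{L7.1}(iii) give the assertion for $|y|\le\epsilon$, if $\epsilon$ is small.

For large $|y|$, split the sum according to whether $\ln(x+1)$ is closer to $\nu$ or to $\nu+y$. The Cauchy--Schwarz inequality and Lemma~\ref{L7.1}(ii) bound each part by $Ce^{-|y|/C}$. This proves the assertion for $|y|\ge1/\epsilon$, after decreasing $\epsilon$ if necessary.

Finally, $U-\nu$ converges in distribution as $\nu\to\infty$, and the limit differs from each of its non-trivial shifts. So $\mathcal H(\nu,y)$ is bounded away from zero for $\epsilon\le|y|\le1/\epsilon$ and all sufficiently large $\nu$.
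\end{proof}

\end{document}
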